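# Avoiding the Union Bound with Sorted Laplace Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazi, Kumar and Manurangsi proved that $k$ queries of sensitivity one can be answered with $(\varepsilon,\delta)$-differential privacy and expected maximum error $O(\sqrt{k\log(1/\delta)}/\varepsilon)$. We give a one-page proof from first principles, for the full parameter range and with constant 12. The mechanism adds one noise vector with density proportional to $\exp(-c\sum_j j^{-1/3}z_j^*)$, where $z_j^*$ is the $j$-th largest of $|z_1|,\dots,|z_k|$. The same argument handles adaptive queries. A small modification makes the error bound hold with probability one whenever $\delta\ge e^{-O(k)}$.

## 1. Introduction

Let $q=(q_1,\dots,q_k)$ be real-valued queries of sensitivity at most one, so that $\|q(X)-q(X')\|_\infty\le1$ for all neighboring datasets $X,X'$. The neighboring relation is arbitrary. A mechanism $M$ is *$(\varepsilon,\delta)$-differentially private*, or $(\varepsilon,\delta)$-DP [4, 5], if
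$$\Pr[M(X)\in T]\le e^\varepsilon\Pr[M(X')\in T]+\delta$$
for all neighbors $X,X'$ and all measurable sets $T$.

We reprove the main theorem of Ghazi, Kumar and Manurangsi [7], with an explicit constant.

**Theorem 1.** *For every $k\in\mathbb N$, $\varepsilon\in(0,1]$ and $\delta\in(0,1/2]$, there is an $(\varepsilon,\delta)$-DP mechanism $M$ such that, for every dataset $X$,*
$$\mathbb E\,\|M(X)-q(X)\|_\infty\le\frac{12}{\varepsilon}\sqrt{k\ln(1/\delta)}.$$

### Previous results

Write $B=\sqrt{k\ln(1/\delta)}/\varepsilon$. The Gaussian mechanism has expected error $O(B\sqrt{\log k})$. Steinke and Ullman [11] improved this to $O(B\sqrt{\log\log k})$. They also proved a lower bound of $\Omega(B)$ for $\delta$ roughly between $e^{-k}$ and $1/\mathrm{poly}(k)$. Ganesh and Zhao [6] obtained $O(B\sqrt{\log\log\log k})$.

We know of two earlier proofs of the optimal bound $O(B)$.

- **Dagan and Kur [3]** add i.i.d. bounded noise. Their error bound holds with probability one and for adaptive queries, but requires $\delta\ge\exp(-k/(\log^2k\,(\log\log k)^4))$. The proof expands the privacy loss to second order and controls two heavy-tailed sums by truncation. They also show that i.i.d. bounded unimodal noise cannot be optimal for all $\delta\ge e^{-k}$.
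- **Ghazi, Kumar and Manurangsi [7]** cover all $\delta$. They run $\Theta(\log\log k)$ stages of a randomly permuted sparse vector algorithm, each with its own threshold and privacy budget. The analysis uses Chernoff bounds and advanced composition. A further sparse vector pass gives a high-probability bound, and a final private test converts it into a bound in expectation.

### What is new

Our contribution is the mechanism and its analysis. For nonincreasing weights $w$, we use noise with density proportional to $\exp(-\sum_jw_jz_j^*)$ and show two things:

- its expected maximum is exactly $\sum_j1/(w_1+\dots+w_j)$;
- its privacy is controlled by $\|w\|_2$.

Taking $w_j\propto j^{-1/3}$ finishes the proof. Section 2 contains the whole argument. Beyond calculus, it uses only the rearrangement inequality and $\cosh x\le e^{x^2/2}$. It needs no composition theorem, no sparse vector technique and no case distinction on the parameters.

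Section 3 is not needed for Theorem 1. It extends the probability-one and adaptive guarantees of [3] to all $\delta\ge e^{-O(k)}$, and settles the open question at the end of [7].

### Borrowed ideas

Noise whose log-density is minus a norm is the $K$-norm mechanism of Hardt and Talwar [8], used with the $\ell_\infty$ norm in [11]. Our norm is a Lorentz norm, known in statistics as the sorted $\ell_1$ norm [1]. Lemma 2 is the computation behind Rényi's representation of exponential order statistics [10]. Cancellation among random signs is also used in [3, 6]. Passing from an exponential moment to $(\varepsilon,\delta)$-DP is standard [2, 9].

## 2. Proof of Theorem 1

For $z\in\mathbb R^k$, let $z_1^*\ge\dots\ge z_k^*$ be the numbers $|z_1|,\dots,|z_k|$ in decreasing order. Given weights $w_1\ge\dots\ge w_k\ge0$ with $w_1>0$, put
$$N(z)=\sum_{j=1}^kw_jz_j^*,\qquad W_j=w_1+\dots+w_j.$$
The mechanism is
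$$M(X)=q(X)+Z,\qquad\text{where $Z$ has density } p(z)\propto e^{-N(z)}.$$
This density exists because $N(z)\ge w_1\|z\|_\infty$. It is invariant under permutations and sign changes of the coordinates. We ignore the null set of $z$ for which some $|z_i|$ vanish or coincide.

**Lemma 2 (error).** *$\|Z\|_\infty$ is a sum of independent exponential random variables with rates $W_1,\dots,W_k$. In particular, $\mathbb E\|Z\|_\infty=\sum_j1/W_j$.*

*Proof.* By symmetry, $(Z_1^*,\dots,Z_k^*)$ has density proportional to $\exp(-\sum_jw_jx_j)$ on the cone $x_1>\dots>x_k>0$. Pass to the gaps $d_j=x_j-x_{j+1}$, where $x_{k+1}=0$. This is a linear bijection from the cone onto $(0,\infty)^k$, and
$$\sum_jw_jx_j=\sum_jW_jd_j.$$
So the gaps have joint density proportional to $\prod_je^{-W_jd_j}$. Their sum is $Z_1^*=\|Z\|_\infty$. ∎

**Lemma 3 (privacy).** *Let $\varepsilon\in(0,1]$, $\delta\in(0,1/2]$ and $L=\ln(e/\delta)$. If $\|w\|_2^2\le\varepsilon^2/(2L)$, then $M$ is $(\varepsilon,\delta)$-DP.*

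*Proof.* Let $v=q(X)-q(X')\in[-1,1]^k$ for neighbors $X,X'$. After translating by $q(X')$, we must show that $\Pr[Z+v\in S]\le e^\varepsilon\Pr[Z\in S]+\delta$ for every measurable $S$.

Let $r(i)$ be the rank of $|z_i|$, so that $|z_i|=z^*_{r(i)}$, and define $g(z)\in\mathbb R^k$ by
$$g(z)_i=\operatorname{sign}(z_i)\,w_{r(i)}.$$
Then $\langle g(z),z\rangle=N(z)$. By the rearrangement inequality, $\langle g(z),y\rangle\le N(y)$ for every $y$. Taking $y=z-v$ gives $N(z-v)\ge N(z)-\langle g(z),v\rangle$, that is,
$$p(z-v)\le p(z)\,e^{\langle g(z),v\rangle}.\tag{1}$$
Hence, with $Y=\langle g(Z),v\rangle$,
$$\Pr[Z+v\in S]=\int_Sp(z-v)\,dz\le\mathbb E\big[\mathbf 1_S(Z)\,e^Y\big].$$

Conditional on $|Z_1|,\dots,|Z_k|$, the ranks are fixed and the signs are independent and uniform. Therefore, for every real $t$,
$$\mathbb E\,e^{tY}=\mathbb E\prod_i\cosh\big(t\,v_i\,w_{r(i)}\big)\le e^{t^2\|w\|_2^2/2}.\tag{2}$$

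Take $t=2L/\varepsilon$, so that $\mathbb E\,e^{t(Y-\varepsilon)}\le e^{L-2L}=\delta/e$. Since $t\ge1$, we have $e^u\le1+e^{tu}$ for every real $u$. Applying this with $u=Y-\varepsilon$ gives
$$\mathbb E\big[\mathbf 1_S(Z)\,e^Y\big]\le e^\varepsilon\Pr[Z\in S]+e^\varepsilon\,\mathbb E\,e^{t(Y-\varepsilon)}\le e^\varepsilon\Pr[Z\in S]+\delta,\tag{3}$$
as required. ∎

**Proof of Theorem 1.** Let $L=\ln(e/\delta)$ and
$$H=\sum_{j=1}^kj^{-2/3}\le\int_0^kx^{-2/3}\,dx=3k^{1/3}.$$
Choose
$$w_j=c\,j^{-1/3},\qquad c=\frac{\varepsilon}{\sqrt{2LH}}.$$
Then $\|w\|_2^2=c^2H=\varepsilon^2/(2L)$, so $M$ is $(\varepsilon,\delta)$-DP by Lemma 3. Also $W_j\ge jw_j=c\,j^{2/3}$, so Lemma 2 gives
$$\mathbb E\|Z\|_\infty=\sum_j\frac1{W_j}\le\frac Hc=\frac{\sqrt{2LH^3}}{\varepsilon}\le\frac{\sqrt{54\,kL}}{\varepsilon}.\tag{4}$$
Finally, $\delta\le1/2$ implies $L\le2.5\ln(1/\delta)$, and $54\cdot2.5<12^2$. ∎

## 3. Remarks and extensions

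### 3.1 The weights and the sampler

By the two lemmas, the quantity to minimize is the scale-invariant product $\|w\|_2\sum_j1/W_j$.

- Constant weights give independent Laplace noise, and the product is $\sqrt k\sum_{j\le k}1/j$. The harmonic sum is the usual loss from the union bound.
- The weights $(1,0,\dots,0)$ give the $\ell_\infty$ mechanism of [11], and the product is $k$.
- The weights $w_j=j^{-a}$ give $O(\sqrt k)$ for any fixed $0<a<1/2$. We chose $a=1/3$ so that the same sum $H$ controls both factors.

The proof of Lemma 2 also gives an exact sampler using $O(k)$ real-arithmetic operations and random draws. Draw independent exponentials $d_j$ with rates $W_j$ and form the sums $x_j=d_j+\dots+d_k$. Then permute the $x_j$ uniformly at random and attach independent uniform signs.

### 3.2 Error bounded with probability one

Ghazi, Kumar and Manurangsi [7] ask whether error $O(B)$ can be guaranteed with probability one for every $\delta$. The next theorem achieves this whenever $\delta\ge e^{-O(k)}$.

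**Theorem 4.** *Let $k\in\mathbb N$, $\varepsilon\in(0,1]$, $\delta\in(0,1/2]$ and $\Lambda=\ln(4e/\delta)$. There is an $(\varepsilon,\delta)$-DP mechanism whose $\ell_\infty$ error is always at most*
$$R=\frac2\varepsilon\Big(\sqrt{54\,k\Lambda}+\Lambda\Big).$$

*Proof.* Put $\eta=\varepsilon/2$ and $\beta=\delta/4$, so that $\Lambda=\ln(e/\beta)$. Let $w$, $W_j$ and $g$ be as in Section 2, with the weights chosen for the privacy parameters $(\eta,\beta)$. Draw $Z$ using the modified weights $(w_1+\eta,w_2,\dots,w_k)$.

The modification changes one coordinate of $g(z)$ by $\pm\eta$. So the density $p$ of $Z$ satisfies
$$p(z-v)\le e^\eta\,p(z)\,e^{\langle g(z),v\rangle}\qquad\text{for } v\in[-1,1]^k.$$
The only property of the law of $Z$ used in (2) and (3) is sign symmetry, so both still hold, with parameters $(\eta,\beta)$. Thus
$$\Pr[Z+v\in S]\le e^\eta\big(e^\eta\Pr[Z\in S]+\beta\big).$$

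By Lemma 2, $\|Z\|_\infty$ is now a sum of independent exponentials with rates $W_j+\eta$. Using the bound on $\sum_j1/W_j$ from (4),
$$\mathbb E\,e^{\eta\|Z\|_\infty}=\prod_j\Big(1+\frac\eta{W_j}\Big)\le\exp\Big(\eta\sum_j\frac1{W_j}\Big)\le e^{\sqrt{54k\Lambda}}.$$
Markov's inequality gives $\Pr[\|Z\|_\infty>R]\le e^{-\Lambda}=\beta/e$.

Let $Z'=Z$ if $\|Z\|_\infty\le R$, and $Z'=0$ otherwise. Output $q(X)+Z'$. The error is always at most $R$. Since $\Pr[Z'\ne Z]\le\beta/e$,
$$\Pr[Z'+v\in S]\le e^\varepsilon\Pr[Z'\in S]+e^\eta\beta+(1+e^\varepsilon)\frac\beta e.$$
The last two terms sum to at most $(\sqrt e+1+1/e)\beta<4\beta=\delta$. ∎

Some restriction on $\delta$ is necessary for a probability-one bound of $O(B)$, by the standard group privacy argument. Suppose an $(\varepsilon,\delta)$-DP mechanism answers a counting query $q_1$, on arbitrarily large datasets, with error at most $R$ almost surely. Let $m=\lfloor2R\rfloor+1$, and take a chain of neighboring datasets $X_0,\dots,X_m$ with $q_1(X_i)=i$.

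Let $\pi_i$ be the probability that the answer on $X_i$ exceeds $R$. Then $\pi_0=0$, $\pi_m=1$ and $\pi_{i+1}\le e^\varepsilon\pi_i+\delta$. Hence
$$1\le\delta\,\frac{e^{m\varepsilon}-1}{e^\varepsilon-1}\le\frac{\delta e^{m\varepsilon}}{\varepsilon},\qquad\text{so}\qquad2R+1\ge\frac{\ln(\varepsilon/\delta)}{\varepsilon}.$$
For fixed $\varepsilon$, this rules out $R=O(B)$ when $\ln(1/\delta)/k\to\infty$. The answer to the question of [7] is therefore yes for $\delta\ge e^{-O(k)}$, and no for unrestricted $\delta$.

### 3.3 Adaptive queries

The noise depends on neither the data nor the queries. Given $k$, we can draw it in advance and add its $i$-th coordinate to the true answer when the $i$-th query arrives. As in [3], a martingale argument then replaces independence.

**Proposition 5.** *Theorems 1 and 4 remain true when each query $q_i$ is chosen after seeing the answers $a_1,\dots,a_{i-1}$.*

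*Proof.* The error is still the noise vector, so only privacy needs proof. By conditioning on the analyst's randomness, we may assume that the analyst is deterministic. Write $q^a$ for the queries asked along the transcript $a\in\mathbb R^k$.

The map $a\mapsto a-q^a(X)$ shifts each coordinate by a function of the earlier ones. It is therefore a bijection, and it preserves Lebesgue measure by Fubini's theorem. So with untruncated noise, the transcript on $X$ has density $p(a-q^a(X))$.

For neighbors $X,X'$, substitute $z=a-q^a(X')$. A set of transcripts becomes a set $S$, whose probabilities under $X$ and $X'$ are respectively
$$\int_Sp(z-v(z))\,dz\qquad\text{and}\qquad\int_Sp(z)\,dz.$$
Here $v_i(z)=q_i^a(X)-q_i^a(X')\in[-1,1]$ depends only on $z_1,\dots,z_{i-1}$.

Inequality (1) and its variant in Theorem 4 are pointwise, so they apply with $v=v(z)$. For the upper bound in (2), condition on $|Z_1|,\dots,|Z_k|$ and average over the signs in the order $k,k-1,\dots,1$. Since $v_i$ depends only on earlier signs, the $i$-th sign contributes a factor
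$$\cosh(t\,v_iw_{r(i)})\le e^{t^2w_{r(i)}^2/2}.$$
So the upper bound in (2) holds, and (3) follows as before. Finally, the truncation in Theorem 4 changes the transcript with probability at most $\beta/e$, so that step is also unchanged. ∎
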